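\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[The quantitative Birman-Menasco theorem]{A short proof of the quantitative Birman-Menasco finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito bounded the crossing number of a link in terms of its braid index and genus. We give a short proof of this bound, with the same constants. From braid foliation theory we quote only general position. The rest is one interchange of two intervals of the braid axis, and a count.
\end{abstract}

\maketitle

\section{Introduction}

While studying closed braids up to exchange moves, Birman and Menasco found that the genus and the braid index determine a link up to finite ambiguity.

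\begin{theorem}[Birman-Menasco \cite{BM}]
\label{theorem:BM}
Only finitely many links share a given genus and a given braid index.
\end{theorem}

Ito made this effective. Throughout, links are oriented, and Seifert surfaces may be disconnected but have no closed components. We write $b(L)$ for the braid index of $L$, $c(L)$ for its crossing number, and $\chi(L)$ for the largest Euler characteristic of its Seifert surfaces.

\begin{theorem}[Ito \cite{It}]
\label{theorem:main}
Put $f(2)=1$, $f(3)=\frac53$, and $f(n)=2n-5$ for $n\geq4$. Every link $L$ with $b(L)\geq2$ satisfies
\[ b(L)-\chi(L)\leq c(L)\leq f(b(L))\,\bigl(b(L)-\chi(L)\bigr). \]
\end{theorem}

The only excluded link is the unknot, for which $c(L)=b(L)-\chi(L)=0$. The theorem is applied in \cite{It} to crossing numbers of composite and satellite knots and to the computation of the braid index. Kegel and Ren \cite{KR} have recently used its proof to study quasipositivity.

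The difficulty lies in the upper bound. We prove it in the following form, in which $n$ need not be minimal.

\begin{theorem}
\label{theorem:word}
If $L$ is the closure of an $n$-braid, $n\geq2$, then it is the closure of a word of length at most $f(n)(n-\chi(L))$ in $\sigma_1^{\pm1},\ldots,\sigma_{n-1}^{\pm1}$.
\end{theorem}

The only earlier proof of Theorem \ref{theorem:main} known to us is that of \cite{It}. It tiles a Seifert surface and sorts the vertices of the tiling into types. Four types are removed by quoting \cite[Lemma 4]{BM}, which rests on destabilization, two kinds of exchange move, and changes of foliation. The Euler characteristic equality of \cite{BM} is then combined with several weighted sums over the remaining types.

We also slice a Seifert surface by the pages around the braid axis, but we need none of these tools, for two reasons.
\begin{itemize}
\item Only the negative vertices have to be examined. Once each of them takes part in four saddles, the required bound on the number of saddles is a one-line computation (Proposition \ref{prop:euler}).
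\item This property of negative vertices has a short direct proof (Lemma \ref{lemma:four}). A single move treats two saddles and three saddles alike.
\end{itemize}
We then count crossings by averaging over the point at which the axis is cut open. This also covers a case that appears to be missing from the arXiv version of \cite{It}; see the remark in Section \ref{sec:crossing}.

Several ingredients come from earlier work. The foliation is due to Bennequin \cite{Be} and Birman-Menasco, and the statement of Lemma \ref{lemma:four} is essentially part of \cite[Lemma 4]{BM}. Our move is a version of their exchange move, close to the exchanges of Cromwell \cite{Cr} and Dynnikov \cite{Dy}, and rescheduling independent saddles is a standard device. The surface $B$ below is a braided surface in the sense of Rudolph \cite{Ru}, and its boundary is the extended boundary word of Birman-Hirsch \cite{BH}. The inequality of Proposition \ref{prop:euler} was found by Ito, as were the ideas of rotating the cut and of placing it at a negative vertex. Our contribution is the direct proof of Lemma \ref{lemma:four}, the observation that it suffices for Proposition \ref{prop:euler}, and the average over negative vertices.

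\section{Proof of Theorem \ref{theorem:main}}

\subsection{Review of braid foliations}
\label{sec:review}

Let $A\subset S^3$ be an unknotted circle, the \emph{axis}, and let $S_t$ ($t\in S^1$) be the disk pages of the open book with binding $A$. We think of $t$ as time. Let $L$ be a closed $n$-braid about $A$, and let $F$ be a Seifert surface of $L$ that is transverse to $A$ and has $\chi(F)=\chi(L)$. The points of $F\cap A$ are the \emph{vertices}, and they carry intersection signs. If $m$ of them are negative, then $n+m$ are positive.

We use the standard general position for such a surface \cite[Lemmas 1.1, 1.3, 1.5]{BF}, stated also for split links in \cite[Theorem 2.1]{BH}. Keeping $L$ and $\chi(F)$, one can arrange the following. The pages cut $F$ radially near each vertex. Finitely many pages are tangent to $F$, each at one saddle point. Every other page meets $F$ in disjoint arcs, namely
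\begin{itemize}
\item $n$ \emph{a-arcs}, each joining a positive vertex to $L$, and
\item $m$ \emph{b-arcs}, each joining a positive vertex to a negative one.
\end{itemize}
This is achieved by a small perturbation, followed by surgering along disks in the pages and discarding spheres. In particular it creates no new vertices.

We call the picture in a regular page a \emph{frame}. A positive vertex carrying an a-arc is a \emph{strand} of the frame. Each saddle involves two distinct arcs, starting at positive vertices $p$ and $p'$, and exchanges their other ends. Its type is $aa$, $ab$ or $bb$ according to these arcs, and we write $R_{aa},R_{ab},R_{bb}$ for the numbers of saddles of each type. The separatrices from the saddle to $p$ and $p'$ form its \emph{chord}, which no other arc crosses. The \emph{sides} of a chord or of a b-arc are the two open intervals into which its ends cut $A$.

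The cyclic sequence of frames and saddles is the \emph{movie} of $F$. Conversely, any cyclic sequence of frames related by such saddle moves sweeps out a surface bounded by a closed $n$-braid.

Let $B\subset F$ be a regular neighborhood of the union of the positive vertices and the chords. It consists of a small disk across $A$ at each positive vertex and a half-twisted band along each chord. Following the arcs away from $B$, we see that the rest of $F$ consists of a collar of $L$ and one disk around each negative vertex, capping a circle of $\partial B$. Hence
\begin{equation}
\label{eqn:euler}
\chi(F)=n+2m-R_{aa}-R_{ab}-R_{bb},
\end{equation}
and $L$ is isotopic to the uncapped part of $\partial B$. This part is a closed $n$-braid, which runs along the disk at $p$ exactly when $p$ is a strand.

\subsection{Euler characteristic inequality}

Fix $n\geq2$ and a link type represented by a closed $n$-braid. Among all pairs $(L,F)$ as above representing this link type, consider those with the fewest vertices. We call their movies \emph{minimal}. Minimal movies exist, because general position creates no vertices.

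\begin{lemma}
\label{lemma:essential}
In a minimal movie, each side of each b-arc contains a strand.
\end{lemma}

\begin{proof}
This is the usual argument \cite[Lemma 1.2]{BF}. If a side contains no strand, then an innermost b-arc cuts off from the page a disk whose interior misses $F$. Pushing $F$ across this disk removes two vertices.
\end{proof}

\begin{lemma}
\label{lemma:four}
In a minimal movie, each negative vertex takes part in at least four saddles.
\end{lemma}

\begin{proof}
Suppose that a negative vertex $v$ takes part in at most three saddles, which we call its \emph{steps}. There is at least one step, since otherwise the b-arcs at $v$ would sweep out a sphere component of $F$. Order $A\setminus\{v\}$ linearly, and call the other end of the b-arc at $v$ the \emph{partner}. Each step changes the partner. As there are at most three steps, the partner rises monotonically from its lowest position $w_-$ to its highest position $w_+$, and then falls monotonically back. Every saddle other than a step takes place entirely above or entirely below the current partner. Call it \emph{upper} or \emph{lower} accordingly.

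We first reschedule the saddles. If two consecutive saddles involve vertices in disjoint intervals of $A$, they can be performed in the other order; this only slides two bands of $B$ past each other. A step involves no vertex above the higher of its two partners. So an upper saddle can be moved past a lower one, backwards past a rising step, and forwards past a falling step, and it remains upper. We may therefore gather all the upper saddles into one time interval $T_+$, during which the partner is $w_-$. The complementary interval $T_-$ contains the steps and the lower saddles.

Consider the adjacent intervals
\[ I=(w_+,v),\qquad K=[v,w_-] \]
of $A$, which lie above $w_+$ and below $w_-$ respectively. Say that an interval is \emph{idle} during a period if, in that period, no b-arc joins it to its complement and no saddle involves its vertices. Clearly $K$ is idle during $T_+$. Also, $I$ is idle during $T_-$. Indeed, no b-arc leaves $I$ when the partner is $w_+$, and no chord in $T_-$ has an end in $I$, so the arcs starting in $I$ stay unchanged throughout $T_-$.

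Now interchange $I$ and $K$ on the axis, keeping the order within each, and keeping all the arcs and saddles. During $T_+$ this only moves the idle interval $K$ to another place on $A$. During $T_-$ it only moves the idle interval $I$. So the result is again a movie.

The new surface $B$ is isotopic to the old one. To see this, let $H_\pm$ be the ball swept out by the pages in $T_\pm$. The disks of $B$ at vertices of $I$ have all their bands in $H_+$, so they can be shrunk into the interior of $H_+$. Likewise the disks at vertices of $K$ can be shrunk into the interior of $H_-$. Slide the two groups of disks past each other along $A$, each in its own ball, with every band following in its own page. Then expand the disks again.

These isotopies take capped circles of $\partial B$ to capped circles. Hence the new movie has the same link type, a homeomorphic surface $F$, and the same number of vertices, so it is minimal. But $v$ is now adjacent to $w_+$, and the b-arc $vw_+$ contradicts Lemma \ref{lemma:essential}.
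\end{proof}

\begin{proposition}
\label{prop:euler}
In a minimal movie, $R_{aa}+\frac12R_{ab}\leq n-\chi(L)$.
\end{proposition}

\begin{proof}
An $ab$-saddle involves one negative vertex and a $bb$-saddle involves two, so $R_{ab}+2R_{bb}\geq4m$ by Lemma \ref{lemma:four}. By \eqref{eqn:euler},
\[ n-\chi(L)=R_{aa}+\tfrac12R_{ab}+\tfrac12(R_{ab}+2R_{bb}-4m)\geq R_{aa}+\tfrac12R_{ab}. \qedhere \]
\end{proof}

\subsection{Movies and crossing number}
\label{sec:crossing}

Choose a point $x\in A$ that is not a positive vertex, and send it to infinity. The disks of $B$ are then stacked along a line, and each band passes in front of the disks between its ends. This presents $L$ as the closure of an $n$-braid word $\beta_x$.

Consider a saddle whose chord has $k$ strands on the side not containing $x$. If it has type $ab$, it carries one strand along the chord in front of these, and contributes $k$ crossings to $\beta_x$. If it has type $aa$, it exchanges two strands in front of them, and contributes $2k+1$ crossings. A $bb$-saddle contributes nothing.

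\begin{proposition}
\label{prop:crossing}
The link of a minimal movie is the closure of an $n$-braid word of length at most $f(n)\bigl(R_{aa}+\frac12R_{ab}\bigr)$.
\end{proposition}

\begin{proof}
(i) Suppose that $m=0$, so that all saddles have type $aa$. Let $x$ range over the $n$ gaps between consecutive vertices. A chord with $d$ gaps on one side and $d'=n-d$ on the other contributes on average
\[ \frac{d'(2d-1)+d(2d'-1)}{n}=\frac{4dd'}{n}-1 \]
crossings. This equals $1$ for $n=2$ and $\frac53$ for $n=3$, and it is at most $n-1\leq2n-5$ for $n\geq4$. So some $\beta_x$ has length at most $f(n)R_{aa}$.

(ii) Suppose that $m>0$. There is an $ab$-saddle, since otherwise the b-arcs would sweep out a closed component of $F$. If an $ab$-saddle replaces the b-arc $qp$ by $qp'$, then by Lemma \ref{lemma:essential} the side of its chord containing $q$ has a strand between $q$ and $p$ and another between $q$ and $p'$. In particular $n\geq3$.

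Any other side of the chord of an $aa$- or $ab$-saddle contains both ends of each b-arc that it meets. Call a side \emph{thin} if it contains exactly one strand. Lemma \ref{lemma:essential} now gives, for these two types of saddle:
\begin{enumerate}
\item[(a)] A side containing a negative vertex contains a strand.
\item[(b)] A thin side consists of its strand and the ends of some b-arcs nested around it. An $ab$-saddle has at most one thin side.
\end{enumerate}

List the $aa$- and $ab$-saddles in cyclic order. As long as two consecutive entries are $ab$-saddles whose chords have the same ends, delete both. Such a pair carries a strand along the chord and straight back, so it cancels in every $\beta_x$. In the list that remains, the set of strands just after an entry is still the set of strands just before the next one. For an entry $e$, put $\rho(e)=r/m$, where $r$ is the largest number of b-arcs on a thin side of $e$, or $r=0$ if there is no thin side.

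\begin{claim*}
If $e$ has type $ab$ and $e'$ is the next entry, then $\rho(e)+\rho(e')\leq1$.
\end{claim*}

To prove this, take thin sides of $e$ and $e'$, with $r$ and $r'$ b-arcs nested around the strands $y$ and $y'$. By (b), the ends of each chord are the closest pair of positive vertices lying equally many places to the left and to the right of its strand. So if $y=y'$, the two chords have the same ends. Exactly one of these ends is a strand after $e$, so $e'$ has type $ab$, and the pair would have been deleted. Hence $y\neq y'$.

In the frame just after $e$, the strands cut $A$ into $n\geq3$ gaps, so one of the two gaps next to $y'$ is not next to $y$. This gap contains at least $r'$ vertices. By Lemma \ref{lemma:essential} they lie on distinct b-arcs of that frame, and none of these is among the $r$ arcs around $y$. Thus $r+r'\leq m$, which proves the claim.

Now let $x$ range over the $m$ negative vertices. If the side of $e$ containing $x$ has $s$ strands, then $e$ contributes $n-1-s$ crossings in type $ab$, and $2n-3-2s$ crossings in type $aa$. By (a) we have $s\geq1$. The proportion of the points $x$ with $s=1$ is $\rho(e)$ in type $ab$, and at most $\min\{1,2\rho(e)\}$ in type $aa$. Let $\varepsilon(e)$ be the average contribution of $e$, minus $n-\frac52$ in type $ab$ and minus $2n-5$ in type $aa$. Then
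\begin{align*}
\varepsilon(e)&\leq\rho(e)-\tfrac12 &&\text{in type $ab$},\\
\varepsilon(e)&\leq\min\{0,\,4\rho(e)-2\}\leq\rho(e)-\tfrac12 &&\text{in type $aa$}.
\end{align*}
An entry $e$ with $\varepsilon(e)>0$ therefore has type $ab$, and by the claim its successor $e'$ satisfies $\varepsilon(e)+\varepsilon(e')\leq0$. These pairs $\{e,e'\}$ are disjoint, because $\varepsilon(e')<0$. Hence $\sum_e\varepsilon(e)\leq0$. So after the cancellations, some $\beta_x$ has length at most $(2n-5)\bigl(R_{aa}+\frac12R_{ab}\bigr)$. Finally, $2n-5\leq f(n)$ for all $n\geq3$.
\end{proof}

\begin{remark*}
The proof of Proposition 2(ii) in the arXiv version of \cite{It} cuts at one negative vertex $v$ and charges each $ab$-saddle at most $n-3$ crossings. For saddles not involving $v$, Lemma \ref{lemma:essential} gives only $n-2$. For example, take $n=4$ and vertices $v,y_1,w,p,y_2,q,y_3,p'$ in this order, with $v$ and $q$ negative. The saddle that changes the b-arcs $vw,qp'$ into $vw,qp$ is consistent with Lemma \ref{lemma:essential}, but it contributes two crossings to $\beta_v$. The bound $n-2$ already proves the theorem with $2n-4$ in place of $2n-5$. The claim and the average in (ii) serve only to reach the stated constant.
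\end{remark*}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:word}]
Applying Propositions \ref{prop:euler} and \ref{prop:crossing} to a minimal movie gives Theorem \ref{theorem:word}. Its case $n=b(L)$ is the upper bound of Theorem \ref{theorem:main}.

For the lower bound, take a diagram of $L$ with $c(L)$ crossings, and let $s$ be its number of Seifert circles. Seifert's algorithm gives $\chi(L)\geq s-c(L)$. By Yamada's theorem \cite{Ya}, every diagram of $L$ has at least $b(L)$ Seifert circles. Hence $c(L)\geq b(L)-\chi(L)$.
\end{proof}

\end{document}
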